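\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cx}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Topology and Hartogs-type extension]{The role of topology in\\
extension theorems of Hartogs type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that holomorphic and meromorphic functions extend across any closed subset of a
complex $n$-manifold that is locally homeomorphic to a subset of $\R^{2n-3}$. In particular,
every topological submanifold of real codimension at least three is removable, however wild
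it is. The number $2n-3$ is sharp, and for $n\geq3$ the corresponding bound on covering
dimension does not suffice. The proof rests on a Borsuk--Ulam theorem for envelopes of
holomorphy. We also give a negative answer to Chirka's question whether the rational hull
governs extension from Hartogs--Chirka configurations.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Our starting point is Chirka's discovery \cite{Ch1} that the analytic disc in a Hartogs figure
can be replaced by an object with no regularity beyond continuity. (Throughout, $D$ is the open
unit disc and $\varGamma(F)$ is the graph of $F$.)
\medskip

\noindent{\bf Theorem (Chirka).} {\em If $F:\overline D\to D$ is continuous, then every function
holomorphic on a connected neighbourhood of $\varGamma(F)\cup(\partial D\times D)$ in
$\C\times D$ extends holomorphically to $D\times D$.}
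\medskip

This theorem belongs to dimension two, as do the related results on real surfaces surveyed in
\cite{Ne}. Rosay \cite{Ro} showed that it fails for $F$ with values in $D^2$. The positive
results in higher dimensions, due to Bharali \cite{Bh} and to Barrett and Bharali \cite{BB},
restrict $F$ analytically, in the latter case through its Fourier coefficients. The restrictions
supply the analytic discs or annuli along which functions are continued.

Something similar happens when the hypothesis is placed on the set $E$ \emph{across} which one
wishes to extend. A closed set $E\subset\C^n$ is removable if its $(2n-2)$-dimensional Hausdorff
measure vanishes \cite{Sh}, and much is known when $E$ is a smooth submanifold \cite{MP} or a
continuous graph (see \cite{PS}). In all these cases there are analytic discs whose boundaries
avoid $E$. Topological conditions do occur in the removability theorems of Stout and Chirka for
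analytic sets \cite{Ch2}, but they are accompanied by metric ones. A wild manifold, even an arc,
can have positive volume, and it comes with no evident family of discs.

We therefore take up two questions:
\begin{enumerate}
\item[a)] Is there a Hartogs phenomenon that holds in every dimension and, like Chirka's,
requires only continuity of the data?
\item[b)] Is Chirka's theorem a case of the general criterion, in terms of rational hulls, that
he proposed in \cite{Ch1}?
\end{enumerate}
Our main result answers the first question. Its hypothesis involves only the homeomorphism type
of $E$, and says nothing about the way in which $E$ is embedded.

\begin{theorem}\label{T:remove}
Let $M$ be a complex manifold of dimension $n\geq2$, and let $E\subset M$ be closed. Assume that
$E$ is a countable union of compact sets, each homeomorphic to a subset of $\R^{2n-3}$. Then
every holomorphic (resp.\ meromorphic) function on $M\setminus E$ extends holomorphically
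(resp.\ meromorphically) to $M$. In particular, this is so if $E$ is a topological manifold of
dimension at most $2n-3$.
\end{theorem}

A complex hyperplane shows that $2n-3$ cannot be increased. One might expect the theorem to be a
matter of dimension theory, and for sets of covering dimension at most $n-2$ removability can be
deduced from the Andreotti--Frankel theorem \cite{AF}. However, there are non-removable sets of
covering dimension at most $n$ (Example \ref{Ex:dim}). So for $n\geq3$ a bound
$\dim E\leq 2n-3$ is not enough, and it is embeddability that does the work. For $n=2$ the
theorem concerns subsets of arcs, and may be known to experts. We know of no earlier result of
this kind for $n\geq3$.

Theorem \ref{T:remove} follows from a result in which $E$ may have interior, as the complement
of a Hartogs figure does. Let $B$ be the open unit ball of $\C^n$. A \emph{Riemann domain}
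$(Y,\pi)$ over $B$ is a complex manifold $Y$, possibly disconnected, with a locally
biholomorphic map $\pi:Y\to B$. It \emph{contains} an open set $W\subset B$ if $\pi$ has a
continuous section over $W$.

\begin{theorem}\label{T:thick}
Let $n\geq2$, let $W\subset B$ be open, and let $0\leq\delta<1$. Assume that there is a
continuous map $h:B\setminus W\to\R^{2n-3}$ whose fibres all have diameter at most $\delta$.
Then every Stein Riemann domain $(Y,\pi)$ over $B$ that contains $W$ satisfies
\[
\pi(Y)\ \supset\ \{z\in\C^n : |z|^2<1-\delta\}.
\]
In particular, if $W$ is connected, its envelope of holomorphy covers this ball.
\end{theorem}

Taking $Y=W$ gives a Borsuk--Ulam theorem for pseudoconcave sets: \emph{if $X\subset B$ is
relatively closed, $0\in X$ and $B\setminus X$ is pseudoconvex, then for every continuous map
$X\to\R^{2n-3}$ the supremum of the diameters of the fibres is at least $1$.} The bound is
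independent of both $X$ and $n$.

Two limitations should be noted. Theorem \ref{T:thick} does not assert that the continuation is
single-valued. Also, we do not decide in general whether a connected topological submanifold of
codimension exactly two must be either complex or removable.
\medskip

We turn to the second question. As recorded in \cite{CF}, Chirka asked the following. Suppose
that $K\subset\overline D\times\overline D$ is compact and connected, contains
$\partial D\times\overline D$, and has the closed bidisc as its rational hull. Must every
function holomorphic on a connected neighbourhood of $K$ extend to the bidisc? Following an
example of Chirka's, \v Cerne and Flores \cite{CF} studied the sets
\begin{multline*}
K_\eps\ :=\ (\partial D\times\overline D)\ \cup\ \{(z,\eps): z\in\overline D,\ \re z\geq-1/2\}\\
\cup\ \{(z,-\eps): z\in\overline D,\ \re z\leq1/2\}.
\end{multline*}
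For small $\eps$ they obtained extension from neighbourhoods of a prescribed thickness, and they
asked whether this restriction is needed. Our last theorem settles both questions.

\begin{theorem}\label{T:chirka}
Let $0<\eps\leq1/2$. The rational hull of $K_\eps$ is $\overline D\times\overline D$.
Nevertheless, there are a pseudoconvex domain $\Omega\supset K_\eps$ and a function
$f\in\hol(\Omega)$ such that no function in $\hol(D\times D)$ agrees with $f$ near
$\partial D\times D$.
\end{theorem}

The proof of Theorem \ref{T:thick} constructs no discs. Write $E=B\setminus W$. The map
$h(x)-h(y)$ on $E\times E$ is odd under the exchange of $x$ and $y$, so it defines an equivariant
cohomology class of degree $2n-3$ supported near the diagonal. This is the classical device
behind the Borsuk--Ulam theorem and van Kampen's obstruction \cite{vK,Ma}. We then give the
second factor the \emph{conjugate} complex structure. The Hermitian product
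$\langle x,y\rangle$ becomes holomorphic, and the inequality $\re\langle x,y\rangle\leq c$ cuts a
compact piece out of a neighbourhood of the diagonal. The relative Andreotti--Frankel theorem
\cite{AN} applies to this inequality. It forces the class to vanish over any point that $Y$
fails to cover, whereas the Borsuk--Ulam argument shows that it does not vanish there.

The lemmas are collected in \S\ref{S:lemmas}, and the theorems are proved in \S\ref{S:proofs}.
In \S\ref{S:ex} we apply Theorem \ref{T:thick} to continuous tubes, and we show that covering
dimension cannot replace embeddability in Theorem \ref{T:remove}.

\section{Preliminary lemmas}\label{S:lemmas}

All coefficients lie in the field $\F$ with two elements. Spaces are locally compact, Hausdorff
and second countable. We write $H_*$ for singular homology and $H^*_c$ for sheaf cohomology with
compact supports. For the latter, see \cite[Chapters II and III]{KS}. The disc of radius $R$
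about $0\in\C$ is denoted by $D(0;R)$.

The first lemma is a form of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}.
We include the short proof.

\begin{lemma}\label{L:morse}
Let $N$ be a Stein manifold of dimension $\nu$, and let $u$ be a smooth plurisubharmonic function
on $N$. Then $H^j_c(\{u\geq0\})=0$ for $j<\nu$.
\end{lemma}
\begin{proof}
Put $N_0=\{u<0\}$. By Poincar\'e--Alexander duality,
$H^j_c(\{u\geq0\})\cong H_{2\nu-j}(N,N_0)$. Consider a class in $H_i(N,N_0)$ with $i>\nu$. It is
represented by a chain whose boundary lies in a compact set $L\subset N_0$. Let $\rho\geq1$ be a
smooth strictly plurisubharmonic exhaustion of $N$, and set
\[
\varphi\ :=\ \rho+\lambda(e^u-1),\qquad\lambda>0.
\]
This is again a strictly plurisubharmonic exhaustion. We have $\varphi\geq1$ off $N_0$, and
$\varphi\leq-1$ on $L$ once $\lambda$ is large. After a small perturbation, $\varphi$ is a
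strictly plurisubharmonic Morse exhaustion, $0$ is a regular value, and
$L\subset\{\varphi\leq0\}\subset N_0$. All critical points of $\varphi$ have index at most $\nu$
\cite{AF}, so $H_i(N,\{\varphi\leq0\})=0$. Our class comes from this group, and hence is zero.
\end{proof}

From now on $m:=2n-3$. Given a space $Z$ with a continuous involution $\sigma$, let $Z'$ be the
quotient of $Z\times S^m$ by the free involution $(z,v)\mapsto(\sigma z,-v)$. This is a fibre
bundle over $\RP^m$ with fibre $Z$. An equivariant map $g$ induces a map $g'$ of these bundles.
If $z_0$ is a fixed point of $\sigma$, then $\{z_0\}'$ is a copy of $\RP^m$ in $Z'$.

\begin{lemma}\label{L:bundle}
If $H^j_c(Z)=0$ for all $j<\nu$, then $H^j_c(Z')=0$ for all $j<\nu$.
\end{lemma}
\begin{proof}
Let $Z'_k$ be the part of $Z'$ over $\RP^k\subset\RP^m$, with $Z'_{-1}=\emptyset$. Then
$Z'_k\setminus Z'_{k-1}$ is homeomorphic to $Z\times\R^k$, so there are exact sequences
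\[
H^{j-k}_c(Z)\longrightarrow H^j_c(Z'_k)\longrightarrow H^j_c(Z'_{k-1}).
\]
The lemma follows by induction on $k$.
\end{proof}

The next lemma is the usual Euler class argument for the Borsuk--Ulam theorem.

\begin{lemma}\label{L:euler}
Let $z_0\in Z$ be fixed by $\sigma$. Suppose that there is a continuous map $g:Z\to\R^m$ such that
$g\circ\sigma=-g$ and $g^{-1}(0)$ is compact. Then the restriction map
$H^m_c(Z')\to H^m(\{z_0\}')$ is not zero.
\end{lemma}
\begin{proof}
Give $\R^m$ the involution $s\mapsto-s$. Then $V:=(\R^m)'$ is the sum of $m$ copies of the
tautological line bundle over $\RP^m$. Let $S$ be its zero section, and let
$\tau\in H^m(V,V\setminus S)$ be its Thom class. The restriction of $\tau$ to $S$ is the top
Stiefel--Whitney class of $V$. This equals $\alpha^m\neq0$, where $\alpha$ generates
$H^1(\RP^m)$; see \cite{MS}.

The pull-back of $\tau$ by $g':Z'\to V$ is a class with support in the compact set
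$(g^{-1}(0))'$, so it defines an element of $H^m_c(Z')$. Since $g(z_0)=0$, the map $g'$ takes
$\{z_0\}'$ homeomorphically onto $S$. The element therefore restricts to $\alpha^m$ on
$\{z_0\}'$.
\end{proof}

We come to the main lemma. Write $\langle x,y\rangle=\sum_kx_k\overline{y}_k$. On products of two
factors, the involution is always the exchange of the factors.

\begin{lemma}\label{L:key}
Let $(Y,\pi)$ be a Stein Riemann domain over $B$ that contains the open set $W$. Put
$E=B\setminus W$, and suppose that $p\in B\setminus\pi(Y)$, so that $p\in E$. Define
\[
T\ :=\ \{(x,y)\in B\times B:\re\langle x,y\rangle\leq|p|^2\},\qquad Z\ :=\ T\cap(E\times E),
\]
and $R:=\{(p,p)\}'\subset Z'$. Then the restriction map $H^m_c(Z')\to H^m(R)$ is zero.
\end{lemma}
\begin{proof}
We use the following standard facts. For a local homeomorphism $a:A\to P$, let $\F[A]:=a_!\F$ be
the direct image with proper supports of the constant sheaf. Its stalk at $q\in P$ is the vector
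space with basis $a^{-1}(q)$. Since the fibres of $a$ are discrete,
\begin{equation}\label{E:push}
H^j_c(P;\F[A])\ =\ H^j_c(A).
\end{equation}
A continuous map over $P$ between two such spaces induces a morphism of these sheaves, which
sends each basis element to its image.
\smallskip

\noindent{\em Step 1: a complex of sheaves.} For $Y_1,Y_2\in\{Y,B\}$, with projections
$\pi_1,\pi_2$ to $B$, let $T(Y_1,Y_2)$ be the preimage of $T$ in $Y_1\times Y_2$. Put
\[
A_0:=T,\qquad A_1:=T(Y,B)\sqcup T(B,Y),\qquad A_2:=T(Y,Y).
\]
The exchange of factors is an involution of each $A_i$, and it interchanges the two parts of
$A_1$. The projections $A_i\to T$ are equivariant local homeomorphisms. They induce local
homeomorphisms $A_i'\to T'$. On $T'$ we form the complex
\[
\cx(Y):\qquad \F[A_2']\longrightarrow\F[A_1']\longrightarrow\F[A_0']=\F,
\]
placed in degrees $-2,-1,0$. The second arrow is induced by the projection. The first is the sum
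of the morphisms induced by
\[
(\xi,\eta)\mapsto(\xi,\pi\eta)\qquad\text{and}\qquad(\xi,\eta)\mapsto(\pi\xi,\eta).
\]
Each of these two morphisms is defined locally on $T'$, after a sheet of the double cover
$T\times S^m\to T'$ has been chosen. The other sheet interchanges them, so their sum is globally
defined. The composite of the two arrows is zero because $1+1=0$ in $\F$.

For $x\in B$, let $C_x$ be the complex which has the vector space with basis $\pi^{-1}(x)$ in
degree $-1$ and $\F$ in degree $0$, and whose differential sends each basis element to $1$. The
stalk of $\cx(Y)$ at the point represented by $((x,y),v)$ is then $C_x\otimes C_y$.
\smallskip

\noindent{\em Step 2: vanishing.} Let $Y_2^*$ be the manifold $Y_2$ with the conjugate complex
structure. It is Stein, so $Y_1\times Y_2^*$ is a Stein manifold of dimension $2n$. On this
manifold the function $(\xi,\eta)\mapsto\langle\pi_1\xi,\pi_2\eta\rangle$ is holomorphic. Hence
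\[
u(\xi,\eta)\ :=\ |p|^2-\re\langle\pi_1\xi,\pi_2\eta\rangle
\]
is pluriharmonic, and $T(Y_1,Y_2)=\{u\geq0\}$. By Lemmas \ref{L:morse} and \ref{L:bundle},
\[
H^j_c(A_i')=0\qquad\text{for } j<2n \text{ and } i=0,1,2.
\]
By \eqref{E:push}, the hypercohomology group $\mathbb H^m_c(T';\cx(Y))$ has a finite filtration
whose quotients are subquotients of $H_c^{m+i}(A_i')$, $i=0,1,2$. Since $m+2<2n$, we obtain
\begin{equation}\label{E:vanish}
\mathbb H^m_c(T';\cx(Y))\ =\ 0.
\end{equation}

\noindent{\em Step 3: factorization.} Step 1 did not use the Stein property, so we may also form
$\cx(W)$ from the inclusion $W\to B$. In this case $C_x$ is acyclic for $x\in W$, and it is $\F$
in degree $0$ for $x\in E$. Let $\F_{Z'}$ and $\F_R$ denote the constant sheaves on the closed
sets $Z'$ and $R$, extended by zero to $T'$. By the description of the stalks, restriction in
degree $0$ is a quasi-isomorphism $\cx(W)\to\F_{Z'}$.

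The section $W\to Y$ induces a morphism $\cx(W)\to\cx(Y)$, which is the identity in degree $0$.
Because $\pi^{-1}(p)$ is empty, the terms of $\cx(Y)$ of negative degree have zero stalks along
$R$. Thus restriction in degree $0$ is also a morphism of complexes $\cx(Y)\to\F_R$. We get a
commutative square
\[
\begin{array}{ccc}
\cx(W)&\longrightarrow&\cx(Y)\\
\downarrow&&\downarrow\\
\F_{Z'}&\longrightarrow&\F_R
\end{array}
\]
whose left arrow is a quasi-isomorphism. Applying $\mathbb H^m_c(T';\,\cdot\,)$, we see that
$H^m_c(Z')\to H^m(R)$ factors through the group \eqref{E:vanish}.
\end{proof}

The last lemma is needed only for Theorem \ref{T:chirka}. Pseudoconcave sets fibred by discs are
a familiar tool; see, for instance, \cite{BR}. Put $a=3/4$ and
\[
\phi_\pm(z)\ :=\ \frac{z\pm a}{1\pm az}.
\]

\begin{lemma}\label{L:discs}
\begin{enumerate}
\item[a)] On $D$ we have $1-|\phi_-|^2\geq(1-|\phi_+|^2)/49$.
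\item[b)] Let $r:D(0;2)\to[0,1)$ be continuous, with $\log r$ subharmonic, and let $\phi$ be one
of $\phi_\pm$. Then
\[
X\ :=\ \{(z,w)\in D\times D(0;2):|\phi(z)|^2\leq r(w)\}
\]
is closed in $\C\times D(0;2)$, and $(D\times D(0;2))\setminus X$ is pseudoconvex.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient $(1-|\phi_\pm(z)|^2)/(1-|z|^2)=(1-a^2)/|1\pm az|^2$ lies between $1/7$ and $7$,
which gives (a). In (b), $X$ is closed because $r$ is continuous and locally bounded away from
$1$. Its complement in $D\times D(0;2)$ is the set where the plurisubharmonic function
$\log r(w)-2\log|\phi(z)|$ is negative on the pseudoconvex domain
$(D\setminus\phi^{-1}(0))\times D(0;2)$.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[{\bf 3.1. The proof of Theorem \ref{T:thick}}]
Suppose that $|p|^2<1-\delta$ and $p\notin\pi(Y)$. Let $E$, $Z$ and $R$ be as in Lemma
\ref{L:key}, and define
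\[
g:Z\to\R^m,\qquad g(x,y):=h(x)-h(y).
\]
This map is odd under the exchange of factors. Its zero set is closed in $B\times B$, and lies in
the compact set
\[
Q\ :=\ \{(x,y)\in\overline B\times\overline B:\ |x-y|\leq\delta,\ \re\langle x,y\rangle\leq|p|^2\}.
\]
If $|x|=1$ and $|x-y|\leq\delta$, then
\[
\re\langle x,y\rangle\ =\ 1+\re\langle x,y-x\rangle\ \geq\ 1-\delta\ >\ |p|^2 .
\]
The same holds if $|y|=1$. Hence $Q\subset B\times B$, and $g^{-1}(0)$ is compact. Lemma
\ref{L:euler}, with $z_0=(p,p)$, shows that $H^m_c(Z')\to H^m(R)$ is not zero. This contradicts
Lemma \ref{L:key}.

The last assertion follows because the envelope of holomorphy of a domain in $B$ is a Stein
Riemann domain over $B$ containing that domain.
\end{proof}

\begin{proof}[{\bf 3.2. The proof of Theorem \ref{T:remove}}]
By the countable sum theorem, $\dim E\leq2n-3$. A closed set of dimension at most $2n-2$ is
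nowhere dense in $M$ and separates no connected open subset of $M$
\cite[Chapters III and IV]{HW}.

Let $f$ be holomorphic (resp.\ meromorphic) on $M\setminus E$. Let $X$ be the set of points of
$E$ having no neighbourhood to which $f$ extends. Then $X$ is closed. Local extensions are unique
because $E$ is nowhere dense, so they define an extension of $f$ to $M\setminus X$, which we
still call $f$.

Assume that $X\neq\emptyset$. By Baire's theorem, one of the given compact sets contains a
non-empty relatively open subset of $X$. So there is a coordinate ball, which we identify with
$B$, such that $0\in X$ and $X\cap B$ admits a continuous injection $h$ into $\R^{2n-3}$.

We claim that $W:=B\setminus X$ is pseudoconvex. We use the Hartogs figure criterion
(\cite{DG}; see also \cite[\S3]{PS}). Let $\Phi$ be a biholomorphism of $D^n$ onto a domain
$P\subset\C^n$, and suppose that the image $H$ of a standard Hartogs figure
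\[
\{z\in D^n: |z_1|>1-\eta\ \text{ or }\ \max_{k\geq2}|z_k|<\eta\},\qquad 0<\eta<1,
\]
lies in $W$. We must show that $P\subset W$. The maximum principle gives $P\subset B$. By the
theorem of Hartogs (resp.\ Levi), $f|_H$ extends to $P$. Since $P\setminus X$ is connected, the
extension agrees with $f$ there. Hence $P\cap X=\emptyset$ by the definition of $X$, and the
claim follows.

Thus $W$ is Stein. Theorem \ref{T:thick}, with $Y=W$ and $\delta=0$, gives $W=B$. This
contradicts $0\in X$.
\end{proof}

The argument used only the identity theorem and extension from Hartogs figures. By
Ivashkovich's theorem \cite{Iv}, Theorem \ref{T:remove} therefore holds for meromorphic maps into
compact K\"ahler manifolds as well.

\begin{proof}[{\bf 3.3. The proof of Theorem \ref{T:chirka}}]
Suppose that a polynomial $P$ vanishes at a point of $D\times D$, but nowhere on $K_\eps$. As $P$
has no zeros on $\partial D\times\overline D$, the number of zeros of $P(\cdot,w)$ in $D$, counted
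with multiplicity, is a positive constant for $w\in D$. The mean $\mu(w)$ of these zeros is a
holomorphic function $D\to D$. Since $P$ has no zeros on $K_\eps$, we have $\re\mu(\eps)<-1/2$
and $\re\mu(-\eps)>1/2$. But the Schwarz lemma, applied to $(\mu(w)-\mu(-w))/2$, gives
$|\mu(\eps)-\mu(-\eps)|\leq2\eps\leq1$. This contradiction shows that the rational hull contains
$D\times D$. It is therefore the closed bidisc.

To construct $\Omega$, define on $D(0;2)$
\[
q_+(w)\ :=\ \frac{|w-\eps|}{3}\left(\frac{|w+\eps|}{3}\right)^{100},\qquad q_-(w)\ :=\ q_+(-w).
\]
These functions take values in $[0,1)$, and their logarithms are subharmonic. As $w\to-\eps$, the
quotient $\log q_+/\log q_-$ tends to $100$. Fix $\rho\in(0,\eps)$ such that it exceeds $50$ on
the circle $|w+\eps|=\rho$. Let $\Delta_\pm$ be the closed discs of radius $\rho$ about
$\pm\eps$; they are disjoint. On $\partial\Delta_-$ we have, uniformly,
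\[
\frac{1-q_+^t}{1-q_-^t}\ \longrightarrow\ \frac{\log q_+}{\log q_-}\qquad\text{as }t\to0^+.
\]
So we can fix $t>0$ such that
\begin{equation}\label{E:circle}
1-q_+^t\ >\ 49\,(1-q_-^t)\qquad\text{in a neighbourhood of }\partial\Delta_-.
\end{equation}
Put
\[
X_\pm\ :=\ \{(z,w)\in D\times D(0;2):|\phi_\pm(z)|^2\leq q_\pm(w)^t\}.
\]
If $(z,w)\in X_+$ and $w$ is near $\partial\Delta_-$, then Lemma \ref{L:discs}(a) and
\eqref{E:circle} give
\[
1-|\phi_-(z)|^2\ \geq\ \frac{1-q_+(w)^t}{49}\ >\ 1-q_-(w)^t .
\]
Thus $X_+\subset X_-$ over a neighbourhood of $\partial\Delta_-$. The map $(z,w)\mapsto(-z,-w)$
interchanges $X_+$ and $X_-$, so $X_-\subset X_+$ over a neighbourhood of $\partial\Delta_+$.
Now define
\[
X\ :=\ \{(z,w)\in X_+:w\notin\Delta_-\}\ \cup\ \{(z,w)\in X_-:w\notin\Delta_+\}.
\]
By these inclusions, $X$ coincides with $X_+$ over a neighbourhood of $\Delta_+$, with $X_-$ over
a neighbourhood of $\Delta_-$, and with $X_+\cup X_-$ over the complement of
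$\Delta_+\cup\Delta_-$. By Lemma \ref{L:discs}(b), the set
$(D(0;3/2)\times D(0;3/2))\setminus X$ is open and locally pseudoconvex. It is therefore
pseudoconvex.

The set $X$ lies in $\{|z|<1\}$. Its fibres over $w=\eps$ and $w=-\eps$ are $\{-3/4\}$ and
$\{3/4\}$ respectively. Hence $X$ misses the connected set $K_\eps$. Let $\Omega$ be the
component of the above pseudoconvex set that contains $K_\eps$. It contains
$(\overline D\setminus\{-3/4\})\times\{\eps\}$, but not the point $(-3/4,\eps)$. By holomorphic
convexity, there is an $f\in\hol(\Omega)$ such that $f(z,\eps)$ is unbounded as $z\to-3/4$.

If $G\in\hol(D\times D)$ agreed with $f$ near $\partial D\times D$, the identity theorem would give
$G(\cdot,\eps)=f(\cdot,\eps)$ on $D\setminus\{-3/4\}$. This is impossible, since $G$ is bounded
near $(-3/4,\eps)$.
\end{proof}

\section{Examples}\label{S:ex}

Our first example applies Theorem \ref{T:thick} to a configuration that, like Chirka's, is
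described by an arbitrary continuous parametrization.

\begin{example}\label{Ex:tube}
Continuous tubes.
\end{example}

Let $I^k$ be the closed unit ball of $\R^k$. Let $\Phi$ be a homeomorphism of
$\R^{2n-3}\times I^3$ onto a closed set $E\subset\C^n$, and suppose that the cross-sections
$\Phi(\{s\}\times I^3)$ have diameter at most a constant $C$. The complement of $E$ is connected,
by Alexander duality. Let $(Y,\pi)$ be its envelope of holomorphy.

Take a ball of radius $2C$ about any point $p\in\C^n$. The part of $Y$ over this ball is Stein.
After rescaling, Theorem \ref{T:thick} applies with $\delta=1/2$ and with $h$ the first component
of $\Phi^{-1}$. It gives $p\in\pi(Y)$. So every function holomorphic outside the tube can be
continued analytically to every point of $\C^n$.

The cross-sections cannot be taken two-dimensional. The tube $\C^{n-1}\times\overline D$ is a
copy of $\R^{2n-2}\times I^2$, and its complement is a domain of holomorphy. Thus $2n-3$ is sharp
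in Theorem \ref{T:thick} too.

\begin{example}\label{Ex:dim}
A non-removable set in $D^n$ of covering dimension at most $n$.
\end{example}

We borrow Stolzenberg's idea \cite{St} of making every coordinate projection nowhere dense.
Choose a dense sequence $\{a_k\}$ in $D\setminus\{0\}$, and numbers $c_k>0$ with
$\sum_kc_k\log(2/|a_k|)=1$. The function
\[
u(\zeta)\ :=\ 1+\sum_kc_k\log\frac{|\zeta-a_k|}{2}
\]
is subharmonic on $D$, and satisfies $u\leq1$, $u(0)=0$ and $u(a_k)=-\infty$. Put
\[
E\ :=\ \{z\in D^n:u(z_1)+\dots+u(z_n)\geq-1\}.
\]
This set is closed in $D^n$ and contains $0$. Its complement is a sublevel set of a
plurisubharmonic function, and so is pseudoconvex.

The set $S:=\{u\geq-n\}$ is closed in $D$ and contains no $a_k$. It has no interior, so
$\dim S\leq1$. Since $E\subset S^n$, the product theorem \cite{HW} gives $\dim E\leq n$. For
$n\geq2$ the complement $D^n\setminus E$ is therefore connected and dense in $D^n$. It is a
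domain of holomorphy, so $E$ is not removable.

If $n\geq3$, then $\dim E\leq2n-3$. Nevertheless, by Theorem \ref{T:thick}, no non-empty
relatively open subset of $E$ embeds in $\R^{2n-3}$.

\end{document}
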